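# Highest weight representations of the quantum algebra $U_h(A_\infty)$ that have a Gelfand–Tsetlin basis

Claude

*Autonomous unpublished manuscript*

Running title: Gelfand–Tsetlin bases for $U_h(A_\infty)$

**Abstract.** All irreducible highest weight representations of $U_h(a_\infty)$ and $U_h(A_\infty)$ that have a basis of Gelfand–Tsetlin type are determined, with no assumption on the highest weight and for every chain of interval subalgebras. They form two families. The first consists of the dominant weights, integral or not. The second consists of certain non-dominant weights of negative integer central charge, for which the usual formulas are singular. In both families the basis and the action of the generators are given explicitly. For every other weight, the restriction to some subalgebra of the chain is not completely reducible.

## 1. INTRODUCTION

We determine which irreducible highest weight representations of $U_h(A_\infty)$ have a Gelfand–Tsetlin basis, and we construct the basis whenever it exists. The algebra and its subalgebra $U_h(a_\infty)$ are due to Levendorskii and Soibelman [10]. Palev and Stoilova [16] deformed the central bases, or $C$-bases, of [15] for signatures $\{M_i\}_{i\in\mathbf Z}$ with $M_i-M_j\in\mathbf Z_+$ for all $i<j$. The central charge of their $U_h(A_\infty)$-modules is a non-negative integer. Here the signature is an arbitrary sequence in $\mathbf C[[h]]$.

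We encode a signature by its *word* $L$, whose *letter* at the *site* $i$ is $L_i=M_i-i$. The irreducible module with this signature is denoted by $V(L)$. A nonzero topologically free module $V$ always has the proper submodule $hV$, so irreducibility is understood over $\mathbf K=\mathbf C((h))$. We return to $\mathbf C[[h]]$ in Section 4.

A *chain* is a sequence of intervals $I_1\subset I_2\subset\cdots$ with $|I_k|=k$ and union $\mathbf Z$. It gives a chain of subalgebras $U(I_k)\cong U_q(gl_k)$. A *$C$-basis* is a basis of common eigenvectors for the centres of all the $U(I_k)$. The bases of [16] belong to the *central chain* $\{0\}\subset[-1;0]\subset[-1;1]\subset[-2;1]\subset\cdots$.

A *class* is a coset of $\mathbf Z$ in $\mathbf C[[h]]$. Letters *decrease* if they decrease strictly from left to right.

**Definition 1.** *A word is dominant if its letters in each class decrease. Equivalently, $L_i-L_j\notin\{0,-1,-2,\dots\}$ for all $i<j$.*

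**Definition 2.** *Let $L$ be non-dominant, and let $I_n$ be the largest member of the chain on which it is dominant. We say that $L$ is of string type if the following conditions hold.*

*(a) All letters outside $I_n$ lie in one class $\zeta$, and they decrease along each of the two rays of $\mathbf Z\setminus I_n$.*

*Let $A$, $B$, $C$ be the sets of letters of class $\zeta$ to the left of, inside, and to the right of $I_n$. For every $x\in\zeta$:*

*(b) if $x\in B$, then $x<\min A$ or $x>\max C$;*

*(c) if $x\notin B$, then $A$ contains every $y\ge x$ or $C$ contains every $y\le x$.*

**Theorem.** *For every signature and every chain, the following are equivalent:*

1. *$V(L)$ has a $C$-basis.*
2. *$V(L)$ is completely reducible over every $U(I_k)$.*
3. *$L$ is dominant or of string type.*

*When they hold, the $C$-basis is unique up to scalars. It is labeled by the patterns of Definition 3, and the generators act by (7)–(9).*

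*Moreover, $V(L)$ yields a restricted representation of $U_h(A_\infty)$ exactly when $M_i$ is constant for $i\ll0$ and for $i\gg0$. This is automatic for words of string type, and their central charge is a negative integer.*

In finite rank, bases for non-integral dominant weights are known from the relation modules of Futorny, Ramirez and Zhang [5], [6]. Bershtein, Mukhin, Rybnikov and Trufanov [2] obtained an affine version. The dominant half of our construction is a two-sided form of these results. Highest weight relation modules were classified for the standard flag of $sl_n$ in [4] and studied for other flags in [1]. Relation modules require distinct entries in each row below the top. Words of string type violate this requirement, and our converse assumes nothing about the form of the action.

Among non-dominant weights, Molev [12] treated unitary highest weight modules of $u(p,q)$. Feigin, Jimbo, Miwa and Mukhin [3] derived Gelfand–Tsetlin type bases for a family of $gl_\infty$-modules from plane partitions, and expected similar bases for all weights. The Theorem settles the quantum form of this question for eigenbases attached to chains of finite intervals. It makes no claim about bases of other kinds.

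Several of our tools are borrowed:

- Identity (12) is the Drinfeld current relation under the evaluation homomorphism. Studying its poles is customary for tame modules [3], [13].
- Formulas with rows of arbitrary length appear in [11].
- Specialization from generic parameters is used in [2], [5].
- The count (15) is the signature rule familiar from crystals and modular branching [9].

Section 2 constructs the bases, Section 3 proves that there are no others, and Section 4 passes to $U_h(A_\infty)$. The defining relations are verified in the Appendix.

We use the following notation:

- $q^x=e^{hx/2}$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$ for $x\in\mathbf C[[h]]$;
- $x\ge y$ means $x-y\in\mathbf Z_+$, so only elements of one class are compared;
- $[x;y]$ and $(x;y)$ are the closed and open intervals in a class;
- $[u-X]=\prod_{x\in X}[u-x]$ and $\|X\|=\sum_{x\in X}x$ for a finite multiset $X$, negative multiplicities being allowed;
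- $I_k=[a_k;b_k]$, and $i_k$ is the site added at step $k$;
- $s_k=1$ if $i_k$ is added on the left (a *left step*), and $s_k=0$ otherwise (a *right step*).

## 2. C-BASES FOR THE ALGEBRA $U_h(a_\infty)$

The algebra $U_h(a_\infty)$ has generators $e_i,f_i,h_i$ $(i\in\mathbf Z)$ and a central generator $c$, subject to Eqs. (1)–(3) of [16]. Let $c$ act as $\xi_0-\xi_1$, and put

$$H_i=h_i+\xi_0\quad(i\le0),\qquad H_i=h_i+\xi_1\quad(i>0).\tag{1}$$

The relations become those of $U_h(gl_\infty)$. The $H_i$ commute, $e_j$ and $f_j$ have weights $\pm(\varepsilon_j-\varepsilon_{j+1})$, the $q$-Serre relations hold, and $[e_i,f_j]=\delta_{ij}[H_i-H_{i+1}]$.

Let $U$ be the $\mathbf K$-algebra generated by the $e_i,f_i,q^{\pm H_i}$. For an interval $I$, let $U(I)$ be generated by the $q^{\pm H_i}$ with $i\in I$ and the $e_i,f_i$ with $i,i+1\in I$. Then $V(L)$ is the irreducible $U$-module generated by a vector $v$ with $e_iv=0$ and $H_iv=M_iv$. For a word $\mu$ on $I$, the $U(I)$-module $V(\mu)$ is defined in the same way.

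The quantum Capelli determinant [14] provides central elements $Q_I(u)$ and $p_I$ of $U(I)$. On a highest weight module with word $\mu$ they act by

$$Q_I(u)=\prod_{i\in I}[u-\mu_i],\qquad p_I=\sum_{i\in I}q^{2\mu_i}.\tag{2}$$

We write $Q_k,p_k$ when $I=I_k$, and put $Q_0=1$.

We need generators adapted to the chain. Let $T_j$ be Lusztig's automorphisms in the convention of [7, Ch. 8]. They permute the $q^{H_i}$, and $T_j$ fixes the centre of $U(I)$ if $j,j+1\in I$. If $w$ maps the $j$-th simple root to a positive root, then $T_w(e_j)$ lies in the positive part of $U$. If that root is simple, then $T_w(e_j)$ and $T_w(f_j)$ are the corresponding generators.

Put $T^{(1)}=1$. Put $T^{(k+1)}=T^{(k)}$ for a right step and $T^{(k+1)}=T_1\cdots T_kT^{(k)}$ for a left step. Let $\phi_k:U([1;k])\to U(I_k)$ be $T^{(k)}$ followed by translation of the indices. Since $T_1\cdots T_k$ shifts the generators of $U([1;k])$ by one, $\phi_{k+1}$ extends $\phi_k$. Hence

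$$E_k=\phi_{k+1}(e_k),\qquad F_k=\phi_{k+1}(f_k),\qquad q^{\pm H_{i_k}}\qquad(k\ge1)$$

generate $U$, and the standard relations among them are defining relations. Put $K_k=q^{H_{i_k}-H_{i_{k+1}}}$.

The Chevalley generators are recovered by inverting the $T^{(k)}$. For the central chain and $m\ge1$ this gives

$$\begin{aligned}
e_{m-1}&=E_{2m}E_{2m-1}-q^{-1}E_{2m-1}E_{2m},\qquad f_{m-1}=F_{2m-1}F_{2m}-qF_{2m}F_{2m-1},\\
e_{-1}&=-K_1^{-1}F_1,\qquad f_{-1}=-E_1K_1,\\
e_{-m-1}&=-(K_{2m}K_{2m+1})^{-1}(F_{2m+1}F_{2m}-qF_{2m}F_{2m+1}),\\
f_{-m-1}&=-(E_{2m}E_{2m+1}-q^{-1}E_{2m+1}E_{2m})K_{2m}K_{2m+1}.
\end{aligned}\tag{3}$$

We now describe the patterns. Finite sets $X,X'$ *interlace at a right step* if, in every class, all their elements can be listed so that

$$x'_1\ge x_1>x'_2\ge x_2>\cdots.\tag{4}$$

They *interlace at a left step* if $-X$ and $-X'$ satisfy (4).

For a dominant word we put $n=N=\infty$. Let $L$ be of string type. By (c), $A$ contains all large elements of $\zeta$ and $C$ contains all small ones. So $M_i$ equals a constant $M_-$ for $i\ll0$ and a constant $M_+$ for $i\gg0$. For $J=[a;b]$ put

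$$N=M_+-M_-,\qquad \beta_J=M_+-b,\qquad \tau_J=M_--a.\tag{5}$$

The *string* $\Sigma_J$ is $[\beta_J;\tau_J]$ if $|J|\ge N$. If $|J|\le N$, it is $(\tau_J;\beta_J)$ taken with multiplicity $-1$. Its size is $|J|-N$ in both cases. As before, an index $k$ stands for $I_k$.

Let $\hat D_J$ be the multiset of letters on $J$, and let $\hat R_J=\hat D_J-\Sigma_J$.

**Definition 3.** *A $C$-pattern is a sequence $D=(D_1,D_2,\dots)$ of multisets, where $D_k$ has as many elements in each class as $\hat D_k$, such that:*

*(i) $D_k=\hat D_k$ for all large $k$;*

*(ii) the rows $D_k$ with $k\le n$ are sets, and consecutive ones interlace;*

*(iii) the rows $R_k=D_k-\Sigma_k$ with $k\ge n$ are sets, and consecutive ones interlace;*

*(iv) $R_n$ has as many elements $\ge\beta_n$ as $\hat R_n$.*

*Rows $k$ and $k+1$ interlace according to the type of step $k+1$. For dominant words, (iii) and (iv) are void.*

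**Proposition 1.** *Let $L$ be of string type and let $J\supset I_n$ be an interval. Then $\hat R_J$ is a set. Let $p=\max J+1$.*

- *If $M_p=M_+$, then $\hat R_{J\cup\{p\}}=\hat R_J$.*
- *Otherwise $\hat R_J$ contains $\beta_J-1$ and has no element in $[\beta_J;L_p]$. The set $\hat R_{J\cup\{p\}}$ arises from it by raising $\beta_J-1$ to $L_p$.*

*The mirror statement holds on the left. In particular, $\hat D$ is a $C$-pattern.*

*Proof.* By (a), $M_i\le M_-$ on the left ray and $M_i\ge M_+$ on the right ray. Let $A_J$ consist of the letters of the left ray that stand in $J$, together with all $x>\tau_J$. Define $C_J$ likewise, using all $x<\beta_J$. The multiplicity of $x\in\zeta$ in $\hat R_J$ is

$$\mathbf 1_{A_J}(x)+\mathbf 1_B(x)+\mathbf 1_{C_J}(x)-1.$$

We have $\min A_J\ge\min A$. If $A$ contains every $y\ge x$, then each such $y$ stands at the site $M_--y$, so $A_J$ contains it too. The mirror statements hold for $C_J$. Hence $A_J,B,C_J$ satisfy (b) and (c), and the multiplicity is $0$ or $1$. Letters of other classes stand in $I_n$ and are distinct.

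Next, $\hat R_{J\cup\{p\}}=\hat R_J+\{L_p\}-\{\beta_J-1\}$ and $L_p\ge\beta_J-1$. If the inequality is strict, then $\beta_J-1\in\hat R_J$, because the left side is a set. An element $x\in[\beta_J;L_p]$ is not in $C_J$. By (b) it is not in both $A_J$ and $B$. So $x\notin\hat R_J$.

This proves (iii) for $\hat D$. Condition (ii) follows from dominance on $I_n$. ∎

For a dominant word it is clear that $\hat D$ is a $C$-pattern.

*Remark.* For a word of string type, $\hat R_n$ meets $\zeta$. Otherwise Proposition 1 would make $M$ constant on both rays with $B=\Sigma_n$, and $L$ would be dominant. So $N=|\hat R_n|\ge1$, and $\hat D_k$ has repeated entries for large $k$.

Interlacing propagates runs of consecutive entries. If $X'$ contains $x$ and $x+1$, then $X$ contains $x+1$ at a right step and $x$ at a left step. If $X$ contains $x$ and $x+1$, then $X'$ contains $x$ at a right step and $x+1$ at a left step. Starting from row $n$, we find that every $C$-pattern satisfies

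$$D_k\supset\Sigma_k\quad(N\le k\le n),\qquad R_k\supset(\tau_k;\beta_k)\quad(n\le k\le N).\tag{6}$$

Define the *reduced rows* by $Y_k=D_k$ for $k\le N$ and $Y_k=D_k-\Sigma_k$ for $k\ge N$. By (6), $Y_k$ is a set of $\min(k,N)$ elements. Put $D_0=Y_0=\emptyset$. Put $\omega_N(u)=[u-\tau_N]$ and $\omega_k(u)=1$ for $k\ne N$.

On the $\mathbf K$-space with basis $|D)$, where $D$ runs over the $C$-patterns, set

$$E_k|D)=-\sum_{x\in Y_k}\omega_k(x)\,\frac{[x+s_{k+1}-Y_{k+1}]}{[x-(Y_k\setminus\{x\})]}\;|D)_{k,\,x\to x+1},\tag{7}$$

$$F_k|D)=\sum_{x\in Y_k}\frac{[x-s_k-Y_{k-1}]}{[x-(Y_k\setminus\{x\})]}\;|D)_{k,\,x\to x-1},\tag{8}$$

$$H_{i_k}|D)=\bigl(\|D_k\|-\|D_{k-1}\|+i_k\bigr)|D).\tag{9}$$

The subscript indicates a replacement in row $k$. Terms that are not $C$-patterns are omitted.

These formulas are governed by the following rational function of $z=q^{2u}$:

$$\psi^D_k(u)=\frac{[u+s_{k+1}-D_{k+1}]\,[u+1-s_k-D_{k-1}]}{[u-D_k]\,[u+1-D_k]}.\tag{10}$$

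The same expression formed from the strings $\Sigma_{k+1},\Sigma_k,\Sigma_{k-1}$ equals $1$. So for $k>n$ one may replace $D$ by $R$ in (10). For every $k$ one obtains

$$\psi^D_k(u)=\omega_k(u)\,\frac{[u+s_{k+1}-Y_{k+1}]\,[u+1-s_k-Y_{k-1}]}{[u-Y_k]\,[u+1-Y_k]}.\tag{11}$$

By (9) and (10), the values of $\psi_k^D$ at $z=\infty$ and $z=0$ are the eigenvalues of $K_k$ and $K_k^{-1}$.

We say that $D$ *admits a move at* $(k,u)$ if exactly one of $u,u+1$ lies in $Y_k$, and replacing it by the other gives a $C$-pattern.

**Proposition 2.** *(1) The poles of $\psi_k^D$ are simple. They are exactly the points $u$ such that $D$ admits a move at $(k,u)$.*

*(2) Two $C$-patterns with the same rows $k,k+1,\dots$ are connected by moves in the rows below $k$.*

*Proof.* (1) Let $X_-,X,X_+$ be sets that interlace at steps $k$ and $k+1$. Call $u$ an *upper wall* if $u+s_{k+1}\in X_+$, and a *lower wall* if $u+1-s_k\in X_-$. Two facts follow from (4):

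- If $u,u+1\in X$, then $u$ is a wall of both kinds.
- If exactly one of $u,u+1$ is in $X$, then replacing it by the other preserves interlacing precisely when $u$ is not a wall.

The walls are the zeros of the numerator of (10), formed from $X_\pm$. This proves (1) for $k<n$ with $X=D_k$, and for $k>n$ with $X=R_k$. Indeed, by (6), $X\setminus Y_k$ belongs to the corresponding row of every pattern and takes no part in moves.

For $k=n$ we have

$$\psi_n^D(u)=\sigma(u)\,\frac{[u+s_{n+1}-R_{n+1}]\,[u+1-s_n-D_{n-1}]}{[u-D_n]\,[u+1-D_n]}.$$

Here $\sigma(u)=\prod_{x\in[\beta_n-1;\tau_n]}[u-x]$ if $n\ge N$, and $\sigma(u)=\prod_{x\in(\tau_n;\beta_n-1)}[u-x]^{-1}$ if $n<N$. Let $\Delta$ be the closed interval with endpoints $\beta_n-1$ and $\tau_n$.

If $u\notin\Delta$, then $\sigma$ is regular and nonzero at $u$. The sets $D_n$ and $R_n$ agree at $u$ and $u+1$, and a replacement does not affect (iv). So the preceding argument applies.

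If $u\in\Delta$, a replacement would violate (ii), (iii) or (iv). We must therefore show that $u$ is not a pole.

- Let $n\ge N$. Then $\sigma(u)=0$, and if both $u,u+1\in D_n$ there is also a lower wall.
- Let $n<N$. Then $D_n$ avoids $(\tau_n;\beta_n)$. So the denominator of (10) can vanish only at an endpoint $u$ of $\Delta$, and only to first order. In that case $u,u+1\in R_n$, so $u$ is an upper wall, and $\sigma$ is regular at $u$.

(2) Label the entries of each row by class and rank. Definition 3 then consists of inequalities between entries of adjacent rows, or between an entry and a constant. After adding $(a_j+b_j)/2$ to each row $j$, all inequalities between adjacent rows become strict.

Suppose that some entry of $D$ is smaller than the corresponding entry of $D'$. Among such entries in its class, take one that is largest after this shift. It can be raised by one: a tight inequality would force a still larger entry of $D$ to be smaller than in $D'$. Entries that are too large are lowered in the same way. The claim follows by induction on the distance between $D$ and $D'$. ∎

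The next identity is used in both directions of the Theorem. Put

$$E_k^{(r)}=(q^2-1)^{-r}(\operatorname{ad}p_k)^rE_k.$$

**Proposition 3.** *For any finite or infinite chain, the following holds in $U[[z^{-1}]]$:*

$$\frac{Q_{k+1}(u+s_{k+1})\,Q_{k-1}(u+1-s_k)}{Q_k(u)\,Q_k(u+1)}=K_k+(q-q^{-1})\sum_{r\ge1}z^{-r}\,[E_k^{(r)},F_k].\tag{12}$$

*Proof.* Finite-dimensional irreducible modules with integral weights separate the elements of $U(I_{k+1})$; compare [7, 5.11]. Pulled back by $\phi_{k+1}$, such a module has a Gelfand–Tsetlin basis [17]; see also [6, Section 3]. Subtract $a_j$ from the usual entries $m_{ji}-i+1$ of row $j$. The patterns then become sequences of interlacing sets, the action is (7)–(9) with $n=N=\infty$, and $Q_j(u)$ acts by $[u-D_j]$. Proposition 2(1) applies to these patterns.

The operator $E_k^{(r)}$ differs from $E_k$ by the factor $q^{2rx}$ in the term $x\to x+1$. So $[E_k^{(r)},F_k]$ is diagonal, since $[E_k,F_k]$ is.

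Put $\operatorname{res}_u\psi=\lim_{u'\to u}[u'-u]\psi(u')$. For a move at $(k,u)$, multiply its coefficient in (7) by that in (8). By (11) the product is $-\operatorname{res}_u\psi_k^D$ if $u\in Y_k$, and $\operatorname{res}_u\psi_k^D$ if $u+1\in Y_k$. Hence

$$[E_k^{(r)},F_k]\,|D)=\Bigl(\sum_{u}q^{2ru}\operatorname{res}_u\psi_k^D\Bigr)|D),\tag{13}$$

where $u$ runs over all poles. Partial fractions give

$$\psi_k^D=\psi_k^D\big|_{z=\infty}+(q-q^{-1})\sum_u\frac{q^{2u}}{z-q^{2u}}\operatorname{res}_u\psi_k^D.\tag{14}$$

So both sides of (12) act on $|D)$ by $\psi_k^D$. ∎

**Proposition 4.** *If $L$ is dominant or of string type, then (7)–(9) define a representation of $U$.*

The proof is given in the Appendix.

**Proposition 5.** *This representation is $V(L)$, with highest weight vector $|\hat D)$. We have $Q_k(u)|D)=[u-D_k]\,|D)$. The patterns with prescribed rows $k,k+1,\dots$ span an irreducible $U(I_k)$-module.*

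*Proof.* We obtain the eigenvalues by induction on $k$. The case $k=1$ is (9). If they are as stated up to $k$, then the derivation of (13) and (14) applies to our module. So the right side of (12) acts by $\psi_k^D$, and (12) gives the eigenvalue of $Q_{k+1}$.

Distinct patterns have distinct eigenvalues, so every submodule is spanned by patterns. The coefficients of each move are nonzero, because their product is a nonzero residue up to sign. Proposition 2(2) now gives irreducibility, both of the whole module and of the stated $U(I_k)$-modules.

By (9), $|\hat D)$ has signature $M$. It remains to show that $e_i|\hat D)=0$. Let $I_t$ be the first member of the chain that contains $i$ and $i+1$. We treat a right step, $i_t=i+1$; left steps are symmetric.

The operator $e_i$ lies in $U(I_t)$, so it keeps the rows $t,t+1,\dots$. By (9) it raises $\|D_{t-1}\|$ by one. It therefore suffices to show that $D_t=\hat D_t$ implies $\|D_{t-1}\|\le\|\hat D_{t-1}\|$.

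If $t\le n$, or if $\hat R_{t-1}=\hat R_t$, this follows from the inequalities $x_j\le x'_j$ of (4), all of which are equalities for $\hat D$.

Otherwise $M_{i_t}>M_+$. By Proposition 1, those inequalities are equalities for $\hat D$ except at the single entry $\beta_{t-1}-1$ of $\hat R_{t-1}$. Let $m_k(D)$ be the number of elements $\ge\beta_k$ in $R_k$. It is enough to prove $m_{t-1}(D)\le m_{t-1}(\hat D)$.

By (iv), $m_n$ is the same for all patterns. By interlacing, $m_k$ increases by at most one at a right step and does not increase at a left step. We check that $\hat D$ attains these bounds before step $t$.

For $n\le k<t$, the site $b_k+1$ has $M_{b_k+1}\ge M_{i_t}>M_+$, so $\beta_k-1\in\hat R_k$. At a right step this element is raised, and $m_k$ increases by one. At a left step an element is lowered through an interval free of elements of $\hat R_k$. It cannot pass $\beta_k-1$, so $m_k$ is unchanged. ∎

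The irreducible $U(I_k)$-modules in Proposition 5 are highest weight modules, so the whole centre of $U(I_k)$ acts on them by scalars. Thus condition 3 of the Theorem implies conditions 1 and 2. The joint spectrum is simple, which gives the uniqueness of the basis.

## 3. SIGNATURES WITHOUT A C-BASIS

Call a word $L$ *tame* if the centre of every $U(I_k)$ is diagonalizable on $V(L)$. Conditions 1 and 2 of the Theorem each imply tameness. We show that a tame word satisfies condition 3.

Diagonalizability passes to subquotients. Also, $V(L)$ is the union of the modules $U(I_k)v\cong V(L|_{I_k})$. The automorphism

$$e_i\mapsto e_{-i-1},\qquad f_i\mapsto f_{-i-1},\qquad H_i\mapsto-H_{-i}$$

replaces $L_i$ by $-L_{-i}$ and exchanges left and right. So each statement below has a mirror image.

In Propositions 6 and 7, let $I=[a;b]$ and $J=[a;b-1]$. Let $\mu$ be a word on $I$ and $\nu=\mu|_J$. Assume that the centre of $U(J)$ is diagonalizable on $V(\mu)$. A word $\kappa$ on $J$ *occurs* if $V(\mu)$ contains a nonzero $U(J)$-singular vector with word $\kappa$. For instance, $\nu$ occurs. To *lower* a letter $y$ is to replace it by $y-1$.

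**Proposition 6.** *Let $x-1\ne\mu_b$. Let $\kappa$ be an occurring word obtained from $\nu$ by successively lowering letters that are $>x$ when lowered. For $i\in J$ put*

$$d_i=\#\{j\ge i:\kappa_j=x\}-\#\{j>i:\kappa_j=x-1\}.\tag{15}$$

*Then $d_i\le1$. If $d_i=1$, then for some $j\ge i$ with $\kappa_j=x$, the word obtained by lowering $\kappa_j$ occurs.*

*Proof.* Let $v$ be a singular vector with word $\kappa$. For $i\in J$ put

$$T=T_iT_{i+1}\cdots T_{b-2},\qquad e^i=T(e_{b-1}),\qquad f^i=T(f_{b-1}).$$

These are the Poincaré–Birkhoff–Witt root vectors of weights $\pm(\varepsilon_i-\varepsilon_b)$. The PBW theorem and comparison of weights give two facts.

(α) For $e_l\in U(J)$, the vector $e_le^iv$ lies in the span of the $e^jv$ with $j<i$. The vector $e_lf^iv$ lies in $\sum_{j>i}U(J)f^jv$.

(β) $V(\mu)$ is generated over the negative part of $U(J)$ by monomials in the $f^j$ applied to its highest weight vector. Ordering these by weight filters $V(\mu)$ by highest weight $U(J)$-modules with words $(\nu_j-n_j)_{j\in J}$, where $n_j\in\mathbf Z_+$. By (2), every occurring word is a permutation of such a word. In particular, it has no more letters $\ge x$ than $\nu$ has.

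Write (12) for the chain $[a;a]\subset[a;a+1]\subset\cdots\subset I$, with $E_k=e_{b-1}$, and apply $T$. This fixes $Q_I$, $Q_J$ and $p_J$. It sends the raising generators of $U([a;b-2])$ into the positive part of $U(J)$. So $v$ is singular for the twisted copy of $U([a;b-2])$, with word

$$(\kappa_a,\dots,\kappa_{i-1},\kappa_{i+1}+1,\dots,\kappa_{b-1}+1).$$

Hence the left side of (12) acts on $v$ by

$$g(u)=\frac{\prod_{j\in I}[u-\mu_j]}{\prod_{j\in J}[u-\kappa_j]}\cdot\frac{\prod_{j>i}[u-\kappa_j]}{\prod_{j\ge i}[u+1-\kappa_j]}.\tag{16}$$

The letter $x-1$ has the same multiplicity in $\mu$, $\nu$ and $\kappa$. So the order of the pole of $g$ at $u=x-1$ is $d_i$.

Since $p_J$ is diagonalizable, we can write $e^i=\sum_\lambda e^i_\lambda$ and $f^i=\sum_\lambda f^i_\lambda$. Here $e^i_\lambda$ and $f^i_\lambda$ change the eigenvalue of $p_J$ by $(q^2-1)\lambda$ and $-(q^2-1)\lambda$. Projecting (12) onto the eigenspace of $v$ gives the finite sum

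$$\bigl(g-g|_{z=\infty}\bigr)v=(q-q^{-1})\sum_\lambda\frac{\lambda}{z-\lambda}\,[e^i_\lambda,f^i_\lambda]\,v.\tag{17}$$

So all poles of $g$ are simple, and $d_i\le1$.

Let $d_i=1$ and $\lambda=q^{2(x-1)}$. By (17), $e^i_\lambda v\ne0$ or $f^i_\lambda v\ne0$.

In the first case take the smallest $j$ with $e^j_\lambda v\ne0$. This vector is singular by (α), and its word is $\kappa$ with $\kappa_j$ raised by one. The eigenvalue of $p_J$ forces $\kappa_j=x-1$. But $\kappa$ already has as many letters $\ge x$ as $\nu$, so this contradicts (β).

Hence $f^i_\lambda v\ne0$. Take the largest $j\ge i$ with $f^j_\lambda v\ne0$. This vector is singular by (α), and the eigenvalue of $p_J$ forces $\kappa_j=x$. ∎

**Proposition 7.** *Let $x<x'$. Suppose that $x$ is not a letter of $\nu$ and that $\mu_b\notin[x;x'-1]$. Then the letters of $\nu$ in $[x+1;x']$ decrease.*

*Proof.* Consider only letters in $[x+1;x']$, and suppose that they do not decrease. Let $y$ be the smallest one that has a letter $\ge y$ to its right. The letters below $y$ then decrease and stand to the right of all the others.

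Let $y'$ be the smallest letter $\ge y$ to the right of the first $y$, and let $j$ be its last site. If $y'>y$, no letter of $[y;y'-1]$ stands to the right of $j$. So Proposition 6, with $i=j$, lowers this letter step by step to $y$. In either case we reach an occurring word with at least two letters $y$, all to the left of the smaller letters.

Apply Proposition 6 at the second last site carrying $y$. If $y-1$ is not a letter, then $d_i=2$, which is impossible. So $y-1$ is a letter, $d_i=1$, and one $y$ can be lowered. This reproduces the same situation with $y-1$ in place of $y$.

Since $x$ is not a letter, the process ends in a contradiction. The letters were lowered in decreasing order of value, as Proposition 6 requires. ∎

We use three special cases.

- (G1) The letters of $\nu$ in a class not containing $\mu_b$ decrease.
- (G2) The letters of $\nu$ that are $\le\mu_b$ decrease.
- (G3) If $x>\mu_b$ is not a letter of $\nu$, then the letters of $\nu$ that are $>x$ decrease.

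**Proposition 8.** *A tame non-dominant word is of string type.*

*Proof.* Let $I_n$ be as in Definition 2, and let $\zeta$ be the class of $L_{i_{n+1}}$. The letters of class $\zeta$ on $I_{n+1}$ do not decrease.

1\. *Condition (a).* By (G1) and its mirror image, every letter added after step $n+1$ lies in $\zeta$.

Suppose that $p,p+1$ lie in the right ray and $L_p\le L_{p+1}$. Apply (G2) at the step that adds $p+1$. It shows that $L_p$ is smaller than every other letter of class $\zeta$ present before that step. By Proposition 6, the word $\kappa$ obtained by lowering $L_p$ occurs.

Let $I_{l+1}=I_l\cup\{p\}$ be the step that adds $p$. Then $V(\kappa|_{I_{l+1}})$ is a subquotient of $V(L)$, so (G3) applies to it with $x=L_p$. Hence the letters of class $\zeta$ on $I_l$ decrease. They all exceed $L_p$, so the letters of class $\zeta$ in $L$ decrease on $I_{l+1}\supset I_{n+1}$. This is a contradiction. The left ray is treated symmetrically.

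2\. *Condition (b).* Suppose that $\min A\le y\le\max C$ with $y\in B$. The letters $\min A$ and $\max C$ stand at the two sites adjacent to $I_n$. By symmetry we may assume that the right one is added later. At that step the letters $\min A$ and $y$ contradict (G2).

3\. *Lowering preserves tameness.* Let $L'$ be a tame word that differs from $L$ at finitely many sites. Its letters tend to $-\infty$ along the right ray and to $+\infty$ along the left ray. Let $j$ be the last site carrying some $y\in\zeta$, and suppose that no $y-1$ stands to its right. Let $L''$ be obtained by lowering $L'_j$.

Apply Proposition 6 at arbitrarily late right steps, with $i=j$. It shows that $V(L''|_{I_k})$ is a subquotient of $V(L')$ for arbitrarily large $k$. So $L''$ is tame.

Moreover, if the letters of class $\zeta$ in $L'$ do not decrease, neither do those in $L''$. To see this, take consecutive sites $i<i'$ of class $\zeta$ with $L'_i\le L'_{i'}$. The lowering destroys this inequality only if $i'=j$ and $L'_i=y$. But then $d_i=2$, which is impossible.

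4\. *No value is missing.* Let $L'$ be as in step 3, with letters of class $\zeta$ that do not decrease. We claim that every $x\in\zeta$ is a letter of $L'$.

Suppose that $x$ is missing. By (G3) at late right steps, the letters above $x$ decrease. By the mirror statement, so do the letters below $x$. Hence some $y<x$ stands to the left of the smallest letter $y'>x$.

The letter $y'$ appears once and $y'-1$ does not appear, so step 3 lets us lower $y'$. The new word is tame and misses $y'$. But its letters below $y'$ do not decrease, since $y$ stands to the left of $y'-1>y$. This contradicts the mirror image of (G3).

5\. *Condition (c).* Suppose that it fails at $x$. Then $x\notin B$, the set $A$ misses some element $\ge x$, and $C$ misses some element $\le x$.

Let $\gamma\le x$ be the largest element missing from $C$. If $\gamma<x$, then $\gamma+1\in C$, and step 3 lets us lower this letter. The right ray still decreases and now misses $\gamma+1$. Repeating this, we remove $x$ from the right ray. The mirror operations remove it from the left ray.

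By step 3 the resulting word is tame, and its letters of class $\zeta$ do not decrease. It misses $x$, contrary to step 4. ∎

This proves the equivalence of conditions 1–3.

## 4. REPRESENTATIONS OF THE ALGEBRA $U_h(A_\infty)$

Let $V^0$ be the $\mathbf C[[h]]$-span of the monomials in the $f_i$ applied to the highest weight vector of $V(L)$. It is stable under $e_i,f_i,H_i$, and its weight spaces are free of finite rank. Through (1), its $h$-adic completion $V_h(L;\xi_0,\xi_1)$ is a topologically free $U_h(a_\infty)$-module.

The elements of $U_h(A_\infty)$ are series $\sum_k h^ku_k$. Each $u_k$ is a possibly infinite sum of monomials $c^l\mathcal F\prod_ih_i^{\gamma_i}\mathcal E$, where $\mathcal F$ and $\mathcal E$ are homogeneous expressions in the $f_i$ and the $e_i$. Two finiteness conditions are imposed on each $u_k$ ([10]; [16, Definition 1]):

- Each site belongs to only finitely many of the connected components of the supports of the factors $\mathcal F\prod h_i^{\gamma_i}$.
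- Only finitely many monomials are supported in a given finite interval.

Following [10] and [16, Eq. (66)], the module is *restricted* if for each $w\in V^0$ there is an $r$ such that $w$ is killed by:

- every $\mathcal E$ whose support is not contained in $(-r;r)$;
- every nonconstant $\mathcal F$ supported in $(-\infty;-r]$ or in $[r;\infty)$;
- every $h_i$ with $|i|\ge r$.

**Proposition 9.** *For any word $L$, the module $V_h(L;\xi_0,\xi_1)$ is restricted if and only if $M_i=\xi_0$ for $i\ll0$ and $M_i=\xi_1$ for $i\gg0$. In that case $U_h(A_\infty)$ acts on it term by term.*

*Proof.* Necessity follows by applying the $h_i$ to the highest weight vector $v$.

Conversely, let $w$ have weight $M-\beta$, where $\beta$ is a sum of simple roots. Choose $r$ so that $[-r+2;r-2]$ contains $0$, $1$, the support of $\beta$, and all $i$ with $h_iv\ne0$.

An element $\mathcal E$ kills $w$ unless its weight is at most $\beta$. For $|i|\ge r$ we have $h_iw=0$. Also $f_iv=0$, because this vector is singular. Since $f_i$ commutes with the $f_j$ that produce $w$, we get $f_iw=0$. So the module is restricted.

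The extension now proceeds as in [16, Section 3]. The same $r$ serves for all the vectors $\mathcal Ew$. Factors belonging to different connected components commute. Hence a monomial kills $w$ unless $\mathcal E$ has weight at most $\beta$ and every component meets $(-r;r)$. By the two finiteness conditions, only finitely many monomials of each $u_k$ remain. ∎

For a word of string type this gives $c=M_--M_+=-N$, which completes the proof of the Theorem. The next statement shows that the bases are defined over $\mathbf C[[h]]$ under a mild condition. It holds for all complex signatures and for those of [16].

**Proposition 10.** *Let $L$ be dominant or of string type. Suppose that $M_i-M_j\in\mathbf Z$ whenever its constant term is an integer. Then the $C$-patterns form a topological basis of $V_h=V_h(L;\xi_0,\xi_1)$, and $V_h/hV_h$ is an irreducible $gl_\infty$-module.*

*Proof.* Every nonzero bracket in (7) and (8) is a unit of $\mathbf C[[h]]$. So the $\mathbf C[[h]]$-span $\Lambda$ of the patterns is stable under $E_k,F_k,H_i$, and hence under the Chevalley generators.

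For $u\in\mathbf C$, the element $Q_k(u)$ is defined over $\mathbf C[[h]]$ and reduces to the classical Capelli determinant [14]. Its eigenvalues separate the patterns modulo $h$. As in Proposition 5, $\Lambda/h\Lambda$ is irreducible. Nakayama's lemma, applied to each weight space, gives $\Lambda=V^0$. ∎

**Corollary 1.** *A restricted irreducible highest weight $U_h(A_\infty)$-module whose central charge is not a negative integer has a $C$-basis if and only if its word is dominant.*

The following examples are read off from Definitions 1 and 2.

1. The vacuum module, with $M=(\dots,c,c,0,0,\dots)$, has a $C$-basis for every central charge $c$ and every chain. Its word is dominant unless $c$ is a negative integer, and then it is of string type.

2. Let $N\ge1$, and let $\lambda,\mu$ be partitions with $r$ and $s$ nonzero parts. Put
$$M=(\dots,-N,-N,-N-\mu_s,\dots,-N-\mu_1,\ \lambda_1,\dots,\lambda_r,0,0,\dots).$$
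For any chain, a $C$-basis exists exactly when $r+s\le N$. These are the weights that Kac and Radul [8] found in the bosonic Fock space of level $-N$.

3. Let $M=(\dots,-2,-2,-1,\dots,-1,0,0,\dots)$, with the value $-1$ on an interval $J$ of at least two sites. A $C$-basis exists exactly when $J$ is a member of the chain.

4. The signature $M_i=\delta_{i0}$ has no $C$-basis for any chain.

## Appendix

We prove Proposition 4. The relations are first checked for deformed entries. We then show that the terms omitted from (7) and (8) disappear in the limit.

1\. *Deformation.* Label the entries of the reduced rows of $\hat D$ by row, class and rank. An *array* is obtained by shifting finitely many of them by integers, with no inequalities imposed. The $C$-patterns are among the arrays.

Assign distinct positive integers $c_x$ to the labels. In (7)–(9), replace each $q^x$ by $q^x(1+t)^{c_x}$, leaving the strings and $\tau_N$ unchanged. No denominator vanishes over $\mathbf K(t)$. We obtain operators on the span of all arrays, with no terms omitted.

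2\. *The deformed operators satisfy the relations.* The weight relations are clear. The diagonal entry of $[E_k,F_k]$ is the sum of the residues of the deformed function (11), as in (13). Setting $z=0$ in (14) shows that this sum is $(K_k-K_k^{-1})/(q-q^{-1})$.

In every other matrix element of a defining relation, at most three entries move. The factors $\omega_k$, and all factors containing an entry that does not move, are common to all terms. After cancelling them, one is left with a rational identity in the moving entries alone. This identity does not depend on the lengths of the rows. It holds for the patterns of finite-dimensional modules that are far from all walls. These are Zariski dense, so it holds identically.

3\. *Orders of vanishing.* Let $\operatorname{val}$ be the order at $t=0$. A deformed bracket has order $1$ if the undeformed bracket vanishes, and order $0$ otherwise.

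Call two arrays *adjacent* if they differ in one entry of some row $k$, equal to $u$ in one and to $u+1$ in the other. Let $w$ be the product of the coefficients of $E_k$ and $F_k$ between them. If $Z$ is either array and $\psi_k^Z$ is the undeformed function (11), then

$$\operatorname{val}w=1+\operatorname{ord}_u\psi_k^Z.\tag{A1}$$

Suppose that $Z$ is a $C$-pattern. By Proposition 2, $\operatorname{val}w=0$ if the other array is a $C$-pattern, and $\operatorname{val}w\ge1$ otherwise. In the first case both coefficients are regular at $t=0$, so both have order $0$.

Shifting one entry by one multiplies $\psi_k$ by $1$ or by a ratio of two brackets. This changes $\operatorname{ord}_u\psi_k$ by at most one. Hence $\operatorname{val}w\ge-1$ whenever $Z$ is adjacent to a $C$-pattern.

4\. *A potential.* Define $\Phi(Z)=\Phi_1-\Phi_2-\Phi_3$, where:

- $\Phi_1$ counts the pairs of equal entries within a row;
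- $\Phi_2$ counts the pairs $x\in Y_k$, $y\in Y_{k+1}$ with $y\ge x+s_{k+1}$, over all $k$;
- $\Phi_3$ counts the $x\in Y_N$ with $x\le\tau_N$, and is zero for a dominant word.

Only differences of $\Phi$ are used, and these are finite. Count the vanishing brackets in (7) and (8). For the coefficient $\gamma$ of a transition $Z\to Z'$ this gives

$$2\operatorname{val}\gamma=\operatorname{val}w+\Phi(Z')-\Phi(Z).\tag{A2}$$

By step 3 and Proposition 2(2), $\Phi$ is constant on the $C$-patterns. So along any path between two $C$-patterns, the product of the coefficients has order $\frac12\sum\operatorname{val}w$.

5\. *The limit.* A matrix element of a defining relation between two $C$-patterns is a sum over paths of length at most three. Suppose that a path leaves the set of $C$-patterns. Its exit and its return each have $\operatorname{val}w\ge1$. Its remaining transition, if there is one, has $\operatorname{val}w\ge-1$. So the contribution of this path vanishes at $t=0$.

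The paths that stay among the $C$-patterns are regular at $t=0$. Their values there are exactly the terms produced by (7)–(9). Setting $t=0$ in the relations of step 2 therefore proves Proposition 4. ∎
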